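# Group testing with unknown error rates: simultaneous improvement of designs, and exact optimal designs for every number of tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Huang, Shedden and Wong found the approximate D- and $D_s$-optimal group testing designs when prevalence, sensitivity and specificity are all unknown. Both designs use the two extreme group sizes and one intermediate size. We prove that every nonsingular design not of this form can be replaced by one that is, while every minor of the covariance matrix strictly decreases in absolute value. The three-size structure and uniqueness follow for all of Kiefer's criteria, for all subsets of the parameters, and for compound and maximin versions. We give corresponding results for integer group sizes and for budgets. We also determine all exact D-optimal designs on an interval for every number $n\ge3$ of tests, and prove the three-size structure of exact $D_s$-optimal designs for every $n\ge 3$.

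## 1. Setting and results

Fix a prevalence $p_0\in(0,1)$ and a sensitivity and specificity $p_1,p_2\in(1/2,1]$. A group of size $x$ tests positive with probability
$$\pi(x)=p_1-(p_1+p_2-1)(1-p_0)^x .$$
The allowed sizes form a compact set $X\subset[1,\infty)$ with at least three points, with minimum $x_L$ and maximum $x_U$. The main cases are an interval and a range of integers.

A *design* is a finitely supported nonnegative measure $\nu$ on $X$. It uses $|\nu|=\nu(X)$ tests and $I(\nu)=\int x\,d\nu$ individuals. It is *exact* if its masses are integers. Its information and asymptotic covariance matrices are
$$M(\nu)=\int\frac{\nabla\pi\,\nabla\pi^{T}}{\pi(1-\pi)}\,d\nu,\qquad \Sigma(\nu)=M(\nu)^{-1},$$
where the gradient is taken in $(p_0,p_1,p_2)$.

### Previous results

For $X=[x_L,x_U]$, fixed $|\nu|$ and real masses, Huang et al. [1] proved the following.

- The designs supported on $x_L$ and at most two other sizes form an essentially complete class.
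- The D-optimal design is unique. It has equal masses at $x_L,x^*,x_U$, where $x^*$ solves an explicit equation.
- The $D_s$-optimal design for $p_0$ is unique. It uses $x_L$, $x_U$ and one other size.

Huang, Huang and Shedden extended the $D_s$ theory to budgets and dilution [2] and to an additional gold-standard assay [3], with algorithms for discrete sizes. Yeh, Wong and Zhou [4] compute A-, c-, E-optimal and maximin designs on integer sizes. They observe numerically that their single-objective designs have three or occasionally four sizes, always including the smallest. Exact designs have been obtained by rounding or numerical search [1, 4, 5]. General uniqueness results within complete classes, for differentiable criteria, are in [8].

### New results

A *block* is a single point of $X$, or two points of $X$ with no point of $X$ between them. In an interval, a block is a single point. In a range of integers, it is one integer or two consecutive integers.

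We say that $\nu'$ *improves* $\nu$ if both are nonsingular and **every minor** of $\Sigma(\nu')$ is strictly smaller in absolute value than the corresponding minor of $\Sigma(\nu)$. In particular, all variances, absolute covariances and generalized variances decrease.

**Theorem 1.** Let $\nu$ be nonsingular.

(a) Either $\nu$ is supported on $\{x_L,x_U\}$ and one block, or it is improved by a design of that form with the same number of tests.

(b) Either $\nu$ is supported on $\{x_L\}$ and two blocks, or it is improved by a design $\nu'$ of that form with $|\nu'|=|\nu|$, $I(\nu')\le I(\nu)$, and $M(\nu')-M(\nu)$ nonnegative definite.

To form a *basic criterion*, choose a nonempty subset of the parameters, a positive scale for each, and $d\in[0,\infty]$. The criterion is the power mean of order $d$ of the eigenvalues of their covariance matrix. It is infinite for singular designs. This includes the D-, A-, E- and $D_s$-criteria.

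A *Kiefer-type criterion* is a maximum of finitely many positive linear combinations of basic criteria. This includes compound and maximin-efficiency criteria. All criteria are minimized.

**Theorem 2.** Fix a Kiefer-type criterion.

(a) For fixed $|\nu|>0$, optimal designs exist, and each is supported on $\{x_L,x_U\}$ and one block. If $X$ is an interval, the optimal design is unique and uses exactly $x_L$, $x_U$ and one other size.

(b) Impose instead one or finitely many budget constraints $a_k|\nu|+b_kI(\nu)\le1$, with $a_k,b_k\ge0$ and $a_k+b_k>0$. Optimal designs exist, and each is supported on $\{x_L\}$ and two blocks. If $X$ is an interval, the optimal design is unique and uses exactly three sizes, including $x_L$.

(c) If $X$ is a range of integers and $|\nu|$ is fixed, every D-optimal design is supported on $\{x_L,\lfloor x^*\rfloor,\lceil x^*\rceil,x_U\}$.

**Theorem 3.** Let $X=[x_L,x_U]$ and $n\ge3$. Among exact designs with $n$ tests:

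(a) The D-optimal designs are precisely those supported on $x_L,x^*,x_U$ whose three counts differ by at most one.

(b) For each of $p_0,p_1,p_2$, a design minimizing its variance exists. Every such design uses exactly $x_L$, $x_U$ and one other size.

Theorem 1(a) removes one of the two free support points from the class in [1], for all Kiefer-type criteria at once. Theorem 1(b) strengthens the complete class theorem of [1]: it holds on any $X$ and needs no extra individuals. Theorem 3 removes the large-sample relaxation of the counts. I claim no novelty for the approximate D and $D_s$ cases already treated in [1, 2], nor for Theorem 3(a) when $3\mid n$.

All results concern locally optimal designs. Theorems 1 and 2 allow integer sizes with real masses, and Theorem 3 has integer masses with real sizes. The problem with both integrality constraints is not solved here.

The moment-preserving moves in Section 3 come from the theory of Chebyshev systems [9], as used in [6, 7]. The new step is to allow an indefinite change in $M$ and to control it by total positivity. The use of a Lagrange basis for exact designs follows work of Gaffke and Krafft [10] and Gaffke [11]. Here it is combined with a multiplicative inequality, Proposition 5.

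## 2. Three lemmas

Put
$$u=(1-p_0)^x,\qquad h(u)=-u\log u,\qquad v(u)=\pi(1-\pi).$$
We regard functions of $u$ also as functions of $x$. The function $v$ is a strictly concave quadratic in $u$. It is positive on $(0,1)$, and $v(0)\ge0$.

Up to a permutation and nonzero constant factors, the coordinates of $\nabla\pi$ are those of
$$g=(u,\;h,\;1-u)^T.$$
These changes affect none of the theorems, so we take $M(\nu)=\int gg^T/v\,d\nu$. Put $J=\operatorname{diag}(1,-1,1)$ and $S=J\Sigma J$.

**Lemma 1.** For $x_1<x_2<x_3$, all minors of $G=[g(x_1),g(x_2),g(x_3)]$ are positive. If $\nu$ has at least three support points, all minors of $M$ and of $S$ are positive.

*Proof.* With $t=-\log u$ we have $g=u\,(1,t,e^t-1)^T$. The functions $t$, $e^t-1$ and $(e^t-1)/t$ are positive and strictly increasing, and $e^t$ is strictly convex. This proves the claim for $G$. The Cauchy–Binet formula gives it for $M$, and Jacobi's formula for the minors of an inverse gives it for $S$. ∎

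Define
$$L_4F=(uF''')',\qquad L_5F=(u^2L_4F)'.$$
Their kernels are $V_4=\operatorname{span}\{1,u,u^2,uh\}$ and $V_5=V_4+\operatorname{span}\{h\}$. Differentiation gives
$$L_4(h^2)=4/u,\quad L_4h=-1/u^2,\quad L_5(h^2)=4,\quad L_5(v\log u)=4v(0)/u^2.\tag{1}$$

**Lemma 2.** Let $m\in\{4,5\}$.

(i) If $F$ is analytic on $(0,1)$ and $L_mF>0$, then $F$ has at most $m$ zeros, counted with multiplicity. If it has $m$ zeros $z_i$, it has the sign of $\prod_i(u-z_i)$.

(ii) Given $u_1<\dots<u_{m+1}$ in $(0,1)$, there are numbers $\varepsilon_i$ of strictly alternating signs, with $\varepsilon_{m+1}>0$, such that $\sum_i\varepsilon_iF(u_i)$ is zero for $F\in V_m$ and positive for every $F$ as in (i).

*Proof.* Write $F_0=F$ and $F_{k+1}=(w_kF_k)'$, with positive weights $w_k$, so that $F_m=L_mF$. Rolle's theorem gives the bound on zeros.

If $F$ has $m$ zeros, then $F_k$ has exactly $m-k$ zeros, and its largest zero is nonincreasing in $k$. By downward induction, each $F_k$ is positive to the right of its largest zero. This proves (i).

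Rolle's theorem also shows that a nonzero member of $V_m$ has at most $m-1$ zeros. So interpolation from $V_m$ at $u_1,\dots,u_m$ is uniquely solvable. Let $\sum_i\varepsilon_iF(u_i)$ be $F$ minus its interpolant, evaluated at $u_{m+1}$. This is positive by (i) when $L_mF>0$. The $i$th cardinal function has $m-1$ simple zeros, so its sign at $u_{m+1}$ is $(-1)^{m-i}$. Hence the $\varepsilon_i$ alternate. ∎

**Lemma 3.** Let $\ell\in\operatorname{span}\{1,u,h\}$ be nonzero, with zeros $z_1<z_2$ in $(0,1)$. Then $L_4(\ell^2)>0$. Moreover $\ell/\sqrt v$ has exactly one critical point in $(0,1)$, and it lies in $(z_1,z_2)$.

*Proof.* After scaling, $\ell=h-\alpha-\beta u$. By strict concavity, $\ell>0$ exactly on $(z_1,z_2)$, and $\alpha=-\ell(0)>0$. Thus $L_4(\ell^2)=4/u+2\alpha/u^2>0$.

At a critical point with value $c$, the function $\ell-c\sqrt v$ has a double zero. If $c\le0$, this function is concave, hence nowhere positive. That is false on $(z_1,z_2)$. So all critical points lie in $(z_1,z_2)$, and there is at least one.

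Suppose there are two, and let $c>0$ be the smaller of their values. The function $F=\ell^2-c^2v$ is negative at $z_1$ and $z_2$. It has a double zero at one critical point and is nonnegative at the other. It therefore has at least three zeros in $(z_1,z_2)$, and by parity at least four. Lemma 2(i) then gives $F(z_2)>0$, a contradiction. ∎

For equal masses at $x_L,x,x_U$, the determinant of $M$ is proportional to $\ell(x)^2/v(x)$, where $\ell$ vanishes at both endpoints. Thus $x^*$ is the critical point given by Lemma 3 for this $\ell$.

Given three nodes $u_i$, let $l_i$ be the Lagrange basis of $\operatorname{span}\{1,u,h\}$ at these nodes, and put
$$\gamma_i(u)=l_i(u)\sqrt{v(u_i)/v(u)}.\tag{2}$$
Then $\det M(\nu)$ is a fixed positive multiple of $\det\int\gamma\gamma^Td\nu$. At the nodes, $\gamma$ equals the three coordinate vectors.

## 3. Proofs of Theorems 1 and 2

Let $E_{ij}$ denote the matrix units.

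**Lemma 4.** Suppose $\nu$ is nonsingular and
$$M(\nu')-M(\nu)=\alpha E_{22}-\beta(E_{23}+E_{32}),\qquad \alpha>0,\ \beta\ge0.$$
Then $\nu'$ improves $\nu$.

*Proof.* Lemma 1 applies to $(1-t)\nu+t\nu'$ for $0\le t<1$. Along this path,
$$\frac{d}{dt}\log\det M=\alpha S_{22}+2\beta S_{23}>0,\qquad
\frac{dS}{dt}=-S\,[\alpha E_{22}+\beta(E_{23}+E_{32})]\,S .$$
So $\nu'$ is nonsingular, and $\det S$ and all entries of $S$ strictly decrease.

The $2\times2$ minors of $S$ are the numbers $M_{ij}/\det M$. For $(i,j)\ne(2,2)$ they strictly decrease, because $M_{ij}$ is positive and nonincreasing. Finally,
$$\frac{d}{dt}\log\frac{M_{22}}{\det M}=\alpha\Big(\frac1{M_{22}}-S_{22}\Big)-2\beta S_{23}<0 .$$
Here we used that the Schur complement $1/S_{22}$ is less than $M_{22}$, since $M_{12}\neq0$. ∎

**Proof of Theorem 1(a).** If a design is not of the stated form, there are $x_1<\dots<x_5$ in $X$ with $x_2$ and $x_4$ in its support. Apply Lemma 2(ii) with $m=4$ at these points. The coefficients have signs $+,-,+,-,+$. We may therefore add a small positive multiple of $\sum_i\varepsilon_iv(x_i)\delta_{x_i}$ and still have a design. By (1), this move

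- preserves $\int\varphi/v\,d\nu$ for all $\varphi\in V_4$, and hence preserves $|\nu|$ (take $\varphi=v$);
- strictly increases $\int h^2/v\,d\nu$;
- decreases $\int h/v\,d\nu$.

Consider the designs that have the same $V_4$-integrals as $\nu$ and no larger integral of $h/v$. Among them, choose $\nu'$ to maximize the integral of $h^2/v$. A maximizer exists because the total mass is fixed and the convex hull of a compact subset of Euclidean space is compact.

No move is possible at $\nu'$, so $\nu'$ has the stated form. Its integral of $h^2/v$ exceeds that of $\nu$, because a move is possible at $\nu$. All entries of $gg^T$ lie in $V_4$, except $g_2^2=h^2$ and $g_2g_3=h-uh$. Lemma 4 now applies. ∎

**Proof of Theorem 1(b).** If a design is not of the stated form, there are $x_1<\dots<x_6$ in $X$ with $x_2,x_4,x_6$ in its support. To see this, take $x_1=x_L$ and choose $x_2,x_4,x_6$ successively as small as possible. If this procedure fails, the support is covered by $x_L$ and two blocks.

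Apply Lemma 2(ii) with $m=5$. Since $u$ decreases in $x$, the signs in order of increasing $x$ are $+,-,+,-,+,-$. The resulting move preserves the $V_5$-integrals and strictly increases the integral of $h^2/v$. It does not increase $I$, by (1) and the identity $xv=v\log u/\log(1-p_0)$.

Maximize as in (a), now fixing the $V_5$-integrals and requiring $I\le I(\nu)$. The maximizer has the stated form, and $M(\nu')-M(\nu)=\alpha E_{22}$ with $\alpha>0$. Apply Lemma 4. ∎

For Theorem 2 we use three standard facts.

- **(F1)** The spectral radius of a matrix with positive entries is strictly increasing in the entries. The spectral radius of the entrywise geometric mean of two such matrices is at most the geometric mean of their spectral radii [12].
- **(F2)** Let $\lambda',\lambda$ be nonincreasing positive sequences of equal length with $\prod_{i\le k}\lambda_i'<\prod_{i\le k}\lambda_i$ for all $k$. Then each power mean of order $d\in[0,\infty]$ is strictly smaller for $\lambda'$. This follows from weak majorization of the logarithms [13].
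- **(F3)** Basic criteria are convex in the design, being reciprocals of concave information functions [14].

**Proof of Theorem 2(a) and (b).** *Support.* A basic criterion is a power mean of the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of a positively scaled principal submatrix $K$ of $S$. The product $\lambda_1\cdots\lambda_k$ is the spectral radius of the matrix of $k\times k$ minors of $K$. By Lemma 1, (F1) and (F2), improving a design strictly lowers every basic criterion, and hence every Kiefer-type criterion. Theorem 1 gives the claims about supports.

*Existence.* The feasible information matrices form a compact set. Each power mean is at least the geometric mean. So it suffices to show that $\det K\to\infty$ when $M$ tends to a singular feasible matrix $M_0$.

This is clear if $M_0=0$. Otherwise $M_0$ comes from one or two sizes and has positive diagonal entries. This settles $K$ of order three or two, where $\det K$ is proportional to $1/\det M$ or $M_{ii}/\det M$. For order one, Lemma 1 shows that no coordinate vector lies in the range of $M_0$. Hence $\Sigma_{ii}=\sup_z(2z_i-z^TMz)\to\infty$.

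*Uniqueness on an interval.* Every optimal design has exactly three support points. By (F3), the average of two optimal designs is optimal, so they have the same support. Suppose their mass vectors $w,w'$ differ. On this support,
$$S=Z^T\operatorname{diag}\big(v(x_i)/w_i\big)Z,\qquad Z=JG^{-1}J,$$
and all minors of $Z$ are positive. By Cauchy–Binet, each $k\times k$ minor of $S$ is a combination, with strictly positive coefficients, of all products of $k$ distinct factors $1/w_i$.

By the AM–GM and Cauchy–Schwarz inequalities, its value at $(w+w')/2$ is strictly below the geometric mean of its values at $w$ and $w'$. By (F1) and (F2), any basic criterion $\Phi$ at the midpoint is then strictly below the power mean of the numbers $\sqrt{\lambda_i(w)\lambda_i(w')}$. That mean is at most
$$\sqrt{\Phi(w)\Phi(w')}\le\tfrac12\big(\Phi(w)+\Phi(w')\big).$$
So the midpoint is strictly better for the Kiefer-type criterion, a contradiction. ∎

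**Proof of Theorem 2(c).** Put $b=\lceil x^*\rceil$. Suppose an optimal $\nu$ has a support point in $(b,x_U)$. By (a), $\nu$ is supported on $\{x_L\}\cup[b,x_U]$.

Use (2) with nodes $x_L,b,x_U$, and put $F=v\,(\sum_i\gamma_i^2-1)$. This function vanishes at the nodes. Lemma 3 gives $L_4F>0$, and it gives $dF/dx\le0$ at $b$ because $b\ge x^*$.

If this derivative is zero, Lemma 2(i) gives $F<0$ on $(b,x_U)$. If it is negative, the same conclusion holds, since a fourth zero in $(b,x_U)$ would force the derivative to be positive.

Thus $\int\gamma\gamma^Td\nu$ has trace less than $|\nu|$, and so determinant less than $(|\nu|/3)^3$. Equal masses at the nodes do better, a contradiction. A support point in $(x_L,\lfloor x^*\rfloor)$ is excluded in the same way. ∎

## 4. Proof of Theorem 3

**Part (b).** For sizes corresponding to $u_1,\dots,u_n$, the reciprocal of the $i$th variance is
$$\min\Big\{\sum_{j=1}^n\frac{\ell(u_j)^2}{v(u_j)}:\ \ell=c^Tg,\ c_i=1\Big\}.\tag{3}$$
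By Lemma 1, this is zero for singular designs. It is upper semicontinuous in $(u_1,\dots,u_n)$, so it attains a positive maximum. Fix a maximizing design, and let $\ell$ be the unique minimizer in (3).

The normal equations give $\sum_j\ell(u_j)\varphi(u_j)/v(u_j)=0$ for every combination $\varphi$ of the other two coordinates of $g$. These two coordinates are positive and have a strictly monotone ratio. So $\varphi$ can be chosen with no sign change, or with a single sign change at any prescribed point.

It follows that $\ell$ changes sign at least twice along the design. Lemma 3 gives a unique critical point $u^\circ$ of $\ell/\sqrt v$. It lies inside the design interval, and $\ell(u^\circ)\ne0$.

The derivative of (3) with respect to $u_j$ is $(\ell^2/v)'(u_j)$. Hence each interior design point is either $u^\circ$ or a zero of $\ell$.

Suppose a test is made at a zero of $\ell$. Deleting it changes neither the normal equations nor the value of (3). The minimizer stays unique, because at least three distinct sizes remain. Adding a test at $u^\circ$ then strictly increases (3), a contradiction. So the support consists of the two endpoints and $u^\circ$. ∎

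Part (a) rests on the following inequality, proved in Section 5.

**Proposition 5.** Define $\gamma_i$ by (2) with nodes $x_L,x^*,x_U$. Then on $[x_L,x_U]$,
$$\prod_{i=1}^3(1+\gamma_i^2)\le2,$$
with equality only at the nodes.

**Part (a).** Let $a_1,\dots,a_n\in[0,1]$, let $T=\sum_j\log_2(1+a_j)$, and let $k\ge1$ be an integer. We first show that
$$\sum_ja_j\le\psi(T):=k(1+1/k)^{T-k}.\tag{4}$$

Write $T=m+\theta$ with $m$ an integer and $0\le\theta<1$. Convexity of $2^t-1$ on $[0,1]$ gives $\sum_j a_j\le m-1+2^\theta$. Concavity of the logarithm gives $i\le\psi(i)$ for every positive integer $i$, since equality holds at $i=k$ and $i=k+1$.

If $m\ge1$, Hölder's inequality gives
$$m-1+2^\theta\le m^{1-\theta}(m+1)^\theta\le\psi(T).$$
If $m=0$, then
$$2^\theta-1\le2^{\theta-1}\le(1+1/k)^{\theta-1}\psi(1)=\psi(T).$$
This proves (4).

Now take $k=\lfloor n/3\rfloor$ and write $n=3k+r$. For an exact design, put $T_i=\sum_j\log_2(1+\gamma_i(u_j)^2)$. Proposition 5 gives $\gamma_i^2\le1$ and $T_1+T_2+T_3\le n$. By Hadamard's inequality and (4),
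$$\det\sum_j\gamma(u_j)\gamma(u_j)^T\le\prod_{i=1}^3\psi(T_i)\le k^{3-r}(k+1)^r .$$
The last inequality is strict if any test is made off the nodes. For a design on the nodes, the determinant is the product of the three counts. This product equals $k^{3-r}(k+1)^r$ exactly when the counts differ by at most one. ∎

## 5. Proof of Proposition 5

### Step 1. Coordinates

Write $u=u^*(1+z)$, where $u^*$ corresponds to $x^*$. The design interval becomes $-q\le z\le p$, with $0<q<1$ and $p>0$. Put
$$y(z)=\frac{(1+z)\log(1+z)}{z}-1=\int_0^1\frac{(1-\tau)z}{1+\tau z}\,d\tau,$$
and let $P=y(p)$ and $Q=-y(-q)$. The function $y$ is increasing, with $y(0)=0$ and $y(-1)=-1$. The ratio $y(z)/z$ is decreasing.

We have $\operatorname{span}\{1,u,h\}=\operatorname{span}\{1,z,zy\}$. The Lagrange basis at the nodes $p,-q,0$ is
$$l_+=\frac{z(y+Q)}{p(P+Q)},\qquad l_-=-\frac{z(P-y)}{q(P+Q)},\qquad l_0=1-l_+-l_-.\tag{5}$$

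From now on, regard $v$ as a function of $z$, scaled to equal $1$ at $z=0$. This does not change $\gamma$. Since $l_0^2/v$ is stationary at $0$,
$$v=1+2mz-kz^2,\qquad m=l_0'(0)=\frac{P/q-Q/p}{P+Q},\qquad k>0.\tag{6}$$
Positivity of $v$ at the endpoints gives $1+2mp>0$ and $1-2mq>0$. Equivalently,
$$Q/P<1+2p/q,\qquad P/Q<1+2q/p.\tag{7}$$

These imply
$$1/3\le Q/P\le3,\qquad p<e^2-1.\tag{8}$$
Indeed, monotonicity of $y/z$ gives $Q\le q<1$ and $P/Q\le p/q$. Together with (7), the latter gives $P/Q\le2$. If $p\le q$, then (7) gives $Q/P\le3$. If $p>q$, then
$$P>y(q)\ge q\,y(1)=q(2\log2-1)>Q/3 .$$
Finally, (7) gives $P<1+2/p$, which is equivalent to $\log(1+p)<2$.

### Step 2. An analytic estimate

Fix $z\in(-q,p)$ with $z\ne0$, and let $z_e$ be the endpoint with the same sign as $z$. Put
$$Y=\frac{y(z)}{y(z_e)}\in(0,1),\qquad W=1-Y,$$
$$\sigma=\frac{1/P+1/Q}{1/p+1/q}\cdot\frac{1/z-1/z_e}{1/y(z)-1/y(z_e)}.$$
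We claim that
$$\sigma\ge2WY,\qquad\text{and}\qquad\sigma\ge\tfrac12\ \text{ if }W\ge\tfrac12.\tag{9}$$

*The first factor of $\sigma$.* With $w=1-q$, the logarithmic–arithmetic mean inequality gives
$$1-Q=\frac{-w\log w}{1-w}\ge\frac{2w}{1+w}.$$
Hence $1/Q\ge2/q-1\ge3/(2q)-1/2$.

The function $3p/(p+3)-\log(1+p)$ increases for $0<p<3$ and decreases afterwards. It vanishes at $0$ and is positive at $e^2-1$. By (8) it is nonnegative at our $p$, which means $1/P\ge3/(2p)+1/2$. Adding the two bounds shows that the first factor is at least $3/2$.

*The second factor.* Put $\zeta=1/|z|$ and $\eta=1/|y(z)|$. Then
$$\eta=\Big(\int_0^1\frac{1-\tau}{\zeta\pm\tau}\,d\tau\Big)^{-1},$$
where $\pm$ is the sign of $z$. Up to a constant, this is a harmonic mean of positive increasing affine functions of $\zeta$, so it is increasing and concave. Thus, on each side of $z=0$, $\zeta$ is a convex function of $\eta$. The second factor is a chord slope of this function.

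If $z>0$, then by (8) the slope is at least the value of
$$\frac{d\zeta}{d\eta}=\frac{y^2}{z-\log(1+z)}$$
at $z=e^2-1$. This value is $\coth^2(1)/(e^2-3)>1/3$. So $\sigma\ge1/2\ge2WY$.

If $z<0$, the chord lies over $[1/Q,\,1/(QY)]$. Since $Q<1$, its slope is at least that of the chord over $[1,1/Y]$. Define $L>0$ by $y(e^{-L}-1)=-Y$, that is, by $W=L/(e^L-1)$. The latter slope equals
$$\frac YL=WY\,\frac{e^L-1}{L^2}\ge\frac43WY,$$
because
$$\frac{e^L-1}{L^2}\ge\frac1L+\frac12+\frac L6+\frac{L^2}{24}\ge\frac1L+\frac L4+\frac{11}{24}\ge\frac{35}{24}.$$
By convexity this slope increases with $W$, so it is at least $1/3$ when $W\ge1/2$. This proves (9).

### Step 3. An identity

The rest of the proof uses only (5), (6), (9), positivity of $v$, and $1/3\le Q/P\le3$. These are preserved when we replace $(z,y)$ by $(-z,-y)$ and exchange $(p,P)$ with $(q,Q)$. So we may assume $z>0$. Put
$$s=\frac QP,\qquad N=\frac1{1+s},\qquad T=NW,\qquad \rho=s\sigma,$$
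$$R=\frac1p+\frac1q,\qquad U=\frac{1/z-1/p}{NR}.$$
Then $N\ge1/4$, $\;m+1/p=NR$, and $UY=\rho W$.

Define $j$ by
$$v=(1+mz)^2-(1-j)N^2R^2z^2 .$$
By (6), $j\le1$. Also $j>0$, because $v(p)=j\,(pNR)^2$. At the other endpoint,
$$v(-q)=q^2R^2(1-2N+jN^2).$$
Formula (5) becomes
$$l_0=zNR\,(U+W),\qquad l_+=\frac zp(1-T),\qquad l_-=-\frac zq\,T.$$
Dividing through by $(zNR)^2$, we obtain $(\gamma_0^2,\gamma_+^2,\gamma_-^2)=(A,B,C)/V$, where
$$A=(U+W)^2,\qquad B=j(1-T)^2,$$
$$C=(1-2N)W^2+jT^2,\qquad V=U^2+2U+j.$$
Expanding gives
$$D:=V-A-B-2C=D_0+jT(2-3T),\tag{10}$$
where $D_0=2\rho W-(3-4N)W^2$.

In Step 4 we prove that
$$D\ge B\qquad\text{or}\qquad D\ge Y^2A+W^2B.\tag{11}$$
Since $Y+W=1$, either alternative gives $D\ge AB/(A+B)>0$. Then $V\ge A+B$, and so $D\ge AB/V$. Dividing by $V$ and rearranging,
$$(1+\gamma_0^2)(1+\gamma_+^2)\le2(1-\gamma_-^2).$$
The product in Proposition 5 is therefore at most $2(1-\gamma_-^4)$. This is less than $2$, because $l_-(z)\ne0$. At the nodes the product equals $2$.

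### Step 4. Proof of (11)

By (10), $D-B=D_0-j(1-2T)^2$. So the first alternative holds whenever $D_0\ge(1-2T)^2$.

*Case $W\ge1/2$.* Put $\omega=1/W\in[1,2]$. By (9), $\rho\ge s/2$, so
$$\frac{D_0-(1-2T)^2}{W^2}\ge s\omega-3+4N-(\omega-2N)^2 .$$
The right side is concave in $\omega$. Its values at $\omega=1$ and $\omega=2$ are
$$s(1-2N)^2\qquad\text{and}\qquad\frac{(2-N)(1-2N)^2}{N}.$$
Both are nonnegative, so $D\ge B$.

*Case $W<1/2$.* If $D_0\ge1$, then again $D\ge B$. Assume $D_0<1$. Since $N\ge1/4$ and $T\le1/2$,
$$T(2-3T)\ge\frac W4(2-3T)\ge\frac W2(1-T)^2\ge W^2(1-T)^2 .$$
So the last term of (10) is at least $W^2B$. Since $Y^2A=W^2(\rho+Y)^2$, it remains to show that
$$H(\rho):=2\rho W-(3-4N)W^2-W^2(\rho+Y)^2\ge0 .$$

We have
$$2W(\rho+Y)=D_0+(3-4N)W^2+2WY<1+2W<2 .$$
Thus the concave function $H$ has positive derivative at $\rho$, and is increasing on $[0,\rho]$. By (9), it suffices to prove $H(2sWY)\ge0$.

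Put $\tau=1-2W\in(0,1)$, $r=1+s$ and $t=\tau(1-s\tau)$. Substitution gives
$$\frac{4H(2sWY)}{W^2}=\frac{(s-1)^2(3-s)}{1+s}+8s\tau-t(2r+t).$$
If $s\tau>1$, then $-s\le t<0$, so $t(2r+t)<0$. Otherwise, using $2rs\ge8/9$,
$$t(2r+t)\le\tau(1-s\tau)(2r+\tau)\le\tau(2r+1/9).$$
In both cases,
$$\frac{4H(2sWY)}{W^2}\ge\frac{(s-1)^2(3-s)}{1+s}+\tau\Big(6s-\frac{19}9\Big).$$
For $1/2\le s\le3$, both terms are nonnegative. For $1/3\le s\le1/2$, the first is at least $5/12$ and the second is at least $-1/9$.

This proves (11), and with it Proposition 5 and Theorem 3. ∎
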